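\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}
\title[Ozaki's analogue of the Grothendieck conjecture]
{A short proof of Ozaki's number field analogue of the Grothendieck conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many statements about curves over finite fields acquire a meaning for number fields once one decides what should replace the extension of constants. The algebraic closure $\overline{\F}$ of a finite field $\F$ is generated by roots of unity. For a number field $k$, one candidate is therefore $\tilde{k}:=k(\mu_\infty)$, where $\mu_\infty$ is the group of all roots of unity.

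On the geometric side, the \'etale fundamental group of a smooth geometrically connected curve $C$ over $\F$ sits in an exact sequence
\[
1\longrightarrow\pi_1(C\times_{\F}\overline{\F})\longrightarrow\pi_1(C)
\longrightarrow\Gal(\overline{\F}/\F)\longrightarrow 1.
\]
When $C$ is hyperbolic, that is, of negative Euler characteristic, the middle group determines the curve. This is the Grothendieck conjecture over finite fields.

\begin{thma}[Tamagawa \cite{Tam}, Mochizuki \cite{Moch}]
For hyperbolic curves $C_1$ and $C_2$ over finite fields, the natural map from the scheme isomorphisms $C_1\simeq C_2$ to the outer isomorphisms $\pi_1(C_1)\simeq\pi_1(C_2)$ of profinite groups is bijective.
\end{thma}

On the arithmetic side, let $L$ be the maximal unramified extension of $\tilde{k}$. The sequence of a projective curve then has the counterpart
\[
1\longrightarrow\Gal(L/\tilde{k})\longrightarrow\Gal(L/k)
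\longrightarrow\Gal(\tilde{k}/k)\longrightarrow 1,
\]
and Ozaki showed that the middle group is again a complete invariant. The purpose of this paper is to give a short proof of his theorem.

\begin{thm}[Ozaki \cite{Oz}]\label{main}
For $i=1,2$, let $k_i$ be a finite extension of $\Q$, let $L_i$ be the maximal unramified extension of $k_i(\mu_\infty)$, and put $G_i:=\Gal(L_i/k_i)$. If $\varphi:G_1\simeq G_2$ is an isomorphism of profinite groups, then exactly one field isomorphism $\tau:L_1\simeq L_2$ satisfies
\begin{equation}\label{goal}
\tau(k_1)=k_2,\qquad \varphi(g)=\tau g\tau^{-1}\quad(g\in G_1).
\end{equation}
\end{thm}

The proof in \cite{Oz}, the only earlier one we know, first shows that number fields which correspond under $\varphi$ have equal zeta functions. That step combines the idelic theory of genus fields, Chevalley's theorem on congruence subgroups of units, Uchida's freeness theorem \cite{Uch82}, a computation with limits of global and semi-local units, and a criterion of Stuart and Perlis \cite{SP}. The isomorphism $\tau$ is then obtained by Uchida's method \cite{Uch79}, from two rounds of auxiliary extensions whose Galois groups are free modules over group rings.

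We use none of these tools, and work only with square roots. In Section 2 we show that an involution in $\Gal(L/k)$ which fixes $\sqrt{-1}$ fixes exactly one prime of $L$, so that its centralizer is a decomposition group. In Section 3 we show that the correspondence which $\varphi$ sets up between quadratic extensions is, after a finite extension, given by a field embedding. This embedding turns out to be a finite layer of $\tau^{-1}$. Beyond basic Galois theory and ramification theory, the proof needs only the weak approximation theorem and the \v{C}ebotarev density theorem (Theorems B and C below).

\begin{rem}
Several ideas in the proof are borrowed. The plan of recovering the decomposition groups first is Neukirch's \cite{Neu69}. Ozaki already starts from torsion in inertia groups, which he studies in the abelianization of $\Gal(L/k)$, and he reads off the residue characteristic $l$ from a $\Z_l$-rank, as we do. We also follow \cite{Oz} in the passage to the limit in Section 4.

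The existence part of Lemma \ref{inv} adapts the computation by which Artin and Schreier \cite{AS} show that an involution of $\overline{\Q}$ must move $\sqrt{-1}$. The uniqueness part is an approximation argument of the kind that goes back to F.~K.~Schmidt. Karshon and Shusterman \cite[Section 5]{KS} use it in nearly the same form, together with a similar compactness argument. Their variant of the Neukirch--Uchida theorem does not cover Theorem \ref{main}, because its hypotheses would force the local groups $L_w^\times$ to be $p$-divisible, for a fixed $p$, above almost all prime numbers.

In Lemma \ref{emb}, one prime is chosen so as to rule out finitely many candidate embeddings at once. Shimizu \cite{Shi} uses this device with multiple $\Z_l$-extensions in place of quadratic ones. Proposition \ref{finite} is also related to Smit's theorem \cite{Smit} that isomorphisms of character groups which preserve $L$-series come from field isomorphisms. A different recent treatment of Uchida's method, which takes the equality of zeta functions as its input, is due to Solomatin \cite{Sol}.
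\end{rem}

\section{Decomposition groups}

We regard all algebraic extensions of $\Q$ as subfields of one algebraic closure $\overline{\Q}$. Number fields have finite degree, and primes are non-archimedean. If $w$ is a prime of $M\subseteq\overline{\Q}$ and $F$ is a subfield of $M$, then $F_w$ denotes the union of the completions at $w$ of the number fields contained in $F$. For a prime $w$ of $L_i$, we write $D_w$ for its decomposition group, that is, its stabilizer in $G_i$. The notation of Theorem \ref{main} is kept throughout.

The goal of this section is the following.

\begin{prop}\label{local}
Let $l\equiv1\pmod 4$ be a prime number which splits completely in $k_1$, and let $w_1$ be a prime of $L_1$ above $l$. Then $\varphi(D_{w_1})=D_{w_2}$ for some prime $w_2$ of $L_2$ above $l$.
\end{prop}

Let $(k,L,G)$ stand for either of the triples $(k_i,L_i,G_i)$. Since $L$ contains $\mu_\infty$, every rational number is a square in $L$. We will use two further properties of $L$.
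\begin{enumerate}
\item[(L1)] $L_w=k_w(\mu_\infty)$ for every prime $w$ of $L$.
\item[(L2)] If $a\in L^\times$ is a square in $L_w$ for every prime $w$, then $a$ is a square in $L$.
\end{enumerate}
The first holds because $k_w(\mu_\infty)$ has algebraically closed residue field, and hence has no proper unramified extension. For the second, $L(\sqrt{a})$ is unramified over the totally imaginary field $L$, hence over $\tilde{k}$, and so it equals $L$.

If $w$ lies above the prime number $l$, then (L1) gives
\begin{equation}\label{D}
D_w\simeq\Gal(L_w/k_w)\hookrightarrow\Gal(\Q_l(\mu_\infty)/\Q_l)\simeq\hat{\Z}\times\Z_l^\times,
\end{equation}
and the injection is bijective when $k_w=\Q_l$. The two factors come from the roots of unity of order prime to $l$ and of $l$-power order \cite[II, (7.12), (7.13)]{Neu99}. In particular $D_w$ is abelian.

As the squares are open in the multiplicative group of an $l$-adic field, weak approximation has the following consequence.

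\begin{thmb}[{cf.\ \cite[II, (3.4)]{Neu99}}]
For a finite set $T$ of primes of a number field $F$, the map $F^\times\to\prod_{v\in T}F_v^\times/F_v^{\times2}$ is surjective.
\end{thmb}

\begin{lem}\label{sq}
Let $F\subseteq L$ be a number field.

(1) If $w$ is a prime of $L$ above an odd prime number $l$ unramified in $F$, then every element of $F^\times$ is a square in $L_w$.

(2) Let $T$ be a finite set of primes of $F$, and let $c_v\in F_v^\times$ be given for $v\in T$. Then there is $a\in F^\times$ which lies in $c_vF_v^{\times2}$ for every $v\in T$ and is a square in $L_w$ for every prime $w$ not above $T$.
\end{lem}

\begin{proof}
(1) Such an element has the form $l^nu$, where $u$ is a unit of $F_w$. We know that $l$ is a square in $L$. By Hensel's lemma $u$ is a square in $L_w$, whose residue field is algebraically closed of odd characteristic.

(2) By Theorem B we can choose $a$ in the given classes at $T$, and also a local square at the finitely many primes outside $T$ which lie above $2$ or above a prime number ramified in $F$. Part (1) takes care of all other primes.
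\end{proof}

\begin{lem}\label{inv}
Let $\sigma\in G$ be an element of order $2$ which fixes $\sqrt{-1}$. Then $\sigma$ fixes exactly one prime $w$ of $L$, and its centralizer $Z_G(\sigma)$ equals $D_w$.
\end{lem}

\begin{proof}
Choose $\alpha\in L^\times$ with $\sigma\alpha=-\alpha$. In this proof $K/k$ denotes a finite Galois subextension of $L/k$ containing $\alpha$, and $F$ the fixed field of $\sigma$ in $K$. Thus $K=F(\alpha)$ and $\alpha^2\in F$.

\emph{Existence.} Let $S$ consist of $2$ and the prime numbers ramified in $\Q(\alpha)$, and let $X_K$ be the finite set of primes of $K$ above $S$ which are fixed by $\sigma$. An element of $\varprojlim_K X_K$ is a prime of $L$ fixed by $\sigma$, so it suffices to show that no $X_K$ is empty.

Suppose that $X_K=\emptyset$. Then each prime $v$ of $F$ above $S$ splits in $K$, so $\alpha^2=c_v^2$ for some $c_v\in F_v^\times$. Let $a\in F^\times$ be given by Lemma \ref{sq}\,(2) for these $c_v$, and let $w$ be a prime of $L$. If $w$ lies above one of these $v$, then $\alpha=\pm c_v$ in $L_w$, so $a\alpha\in\pm F_v^{\times2}\subseteq L_w^{\times2}$. Otherwise both $a$ and $\alpha$ are squares in $L_w$, the latter by Lemma \ref{sq}\,(1) for $\Q(\alpha)$. Hence $a\alpha=\beta^2$ for some $\beta\in L^\times$, by (L2). Now $(\sigma\beta)^2=-\beta^2$, so $\sigma\beta=\zeta\beta$ with $\zeta^2=-1$. As $\sigma$ fixes $\zeta$, we reach the contradiction
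\[
\beta=\sigma^2\beta=\zeta^2\beta=-\beta.
\]

\emph{Uniqueness.} Suppose that $\sigma$ fixes two primes $w\ne w'$, and take $K$ so large that $w|_K\ne w'|_K$. These two primes of $K$ are not conjugate over $F$, so they lie above distinct primes $v$ and $v'$ of $F$. Let $a\in F^\times$ be given by Lemma \ref{sq}\,(2) for $T=\{v,v'\}$, $c_v=1$ and $c_{v'}=\alpha^2$. Since $1$ and $\alpha^2$ are squares in $L$, (L2) shows that $a=\beta^2$ with $\beta\in L^\times$. In $L_w$ we have $\beta\in F_v$, and $\sigma\in D_w$ acts trivially on $F_v$, so $\sigma$ fixes $\beta$. In $L_{w'}$ we have $\beta/\alpha\in F_{v'}$, so $\sigma$ fixes $\beta/\alpha$ for the same reason. This contradicts $\sigma\alpha=-\alpha$.

\emph{The centralizer.} Let $w$ be the prime fixed by $\sigma$. The group $D_w$ is abelian and contains $\sigma$, so $D_w\subseteq Z_G(\sigma)$. Conversely, if $g$ commutes with $\sigma$, then $\sigma$ fixes $gw$, and so $gw=w$.
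\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
By \eqref{D} we have $D_{w_1}\simeq\hat{\Z}\times\Z_l^\times$, and this group contains an element $\rho$ of order $4$. The involutions $\rho^2$ and $\varphi(\rho)^2$ fix $\sqrt{-1}$, because they are squares. By Lemma \ref{inv}, $\varphi(\rho)^2$ fixes a prime $w_2$ of $L_2$, and
\[
\varphi(D_{w_1})=\varphi\bigl(Z_{G_1}(\rho^2)\bigr)=Z_{G_2}\bigl(\varphi(\rho)^2\bigr)=D_{w_2}.
\]
Thus the pro-$l$ part of $D_{w_2}$ has $\Z_l$-rank $2$. For a prime number $q\ne l$, the pro-$l$ part of $\hat{\Z}\times\Z_q^\times$ has $\Z_l$-rank $1$. So $w_2$ lies above $l$, by \eqref{D}.
\end{proof}

\section{Field isomorphisms at finite level}

We say that intermediate fields $M_1$ of $L_1/k_1$ and $M_2$ of $L_2/k_2$ \emph{correspond} if $\varphi(\Gal(L_1/M_1))=\Gal(L_2/M_2)$. Fix corresponding fields $K_1$ and $K_2$ which are finite and Galois over $k_1$ and $k_2$. In this section we construct an isomorphism $K_1\simeq K_2$ compatible with $\varphi$.

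The density theorem will be used in the following form.

\begin{thmc}[{\v{C}ebotarev, cf.\ \cite[VII, (13.4)]{Neu99}}]
Let $N$ be a number field, and let $c_1,\dots,c_r\in N^\times$ $(r\ge0)$ be linearly independent in the $\F_2$-vector space $N^\times/N^{\times2}$. Then for infinitely many prime numbers $l$ there is an embedding $\iota:N\to\Q_l$ such that no $\iota(c_j)$ is a square in $\Q_l$.
\end{thmc}

Indeed, the primes $v$ of $N$ whose Frobenius element changes the sign of every $\sqrt{c_j}$ have positive density, while those of local degree greater than one over $\Q$ have density zero.

Put $A_i:=K_i^\times\cap L_i^{\times2}$ and
\[
P:=\bigl\{(a,b)\in A_1\times A_2\bigm| K_1(\sqrt{a})\text{ and }K_2(\sqrt{b})\text{ correspond}\bigr\}.
\]
The fields $K_i(\sqrt{c})$ with $c\in A_i$ are exactly the extensions of $K_i$ of degree at most $2$ inside $L_i$. Hence both projections $P\to A_i$ are surjective. If $M_1$ and $M_2$ correspond, then so do $g(M_1)$ and $\varphi(g)(M_2)$ for $g\in G_1$. Therefore
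\begin{equation}\label{equiv}
(a,b)\in P,\ g\in G_1\quad\Longrightarrow\quad(ga,\varphi(g)b)\in P.
\end{equation}

\begin{lem}\label{rigid}
Let $i\in\{1,2\}$, and let $s$ and $t$ be embeddings of $K_i$ into a number field $N$. If $s(a)/t(a)\in N^{\times2}$ for all $a\in A_i$, then $s=t$.
\end{lem}

\begin{proof}
By Theorem C with $r=0$, we may regard $N$ as a subfield of some $\Q_l$. Then $s$ and $t$ induce primes $v$ and $v'$ of $K_i$, and extend to $\Q_l$-algebra isomorphisms $(K_i)_v\simeq\Q_l$ and $(K_i)_{v'}\simeq\Q_l$. Suppose that $s\ne t$. Such isomorphisms are unique, so $v\ne v'$. Let $a\in K_i^\times$ be given by Lemma \ref{sq}\,(2) for $T=\{v,v'\}$, $c_v=l$ and $c_{v'}=1$. Since $l$ is a square in $L_i$, we have $a\in A_i$ by (L2). But $s(a)/t(a)$ lies in $l\,\Q_l^{\times2}$, so it is not a square in $N$.
\end{proof}

\begin{lem}\label{emb}
There are a finite Galois extension $N/\Q$ containing $K_1$ and an embedding $t:K_2\to N$ such that $a/t(b)\in N^{\times2}$ for all $(a,b)\in P$.
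\end{lem}

\begin{proof}
Let $N_0$ be the Galois closure of $K_1K_2(\sqrt{-1})$ over $\Q$, and let $t_1,\dots,t_r$ be the embeddings $K_2\to N_0$, where $r=[K_2:\Q]$. It suffices to find $j$ such that the set $\{a/t_j(b)\mid(a,b)\in P\}$ has finite image in $N_0^\times/N_0^{\times2}$. For then we take $t=t_j$, adjoin finitely many square roots to $N_0$, and let $N$ be the Galois closure over $\Q$.

Suppose that all $r$ images are infinite. Since finitely many square classes span a finite group, we can choose $(a_1,b_1),\dots,(a_r,b_r)\in P$ one after another so that the elements
\[
c_j:=a_j/t_j(b_j)\qquad(1\le j\le r)
\]
are linearly independent in $N_0^\times/N_0^{\times2}$. Theorem C gives an embedding $\iota:N_0\to\Q_l$ for which no $\iota(c_j)$ is a square. By avoiding finitely many $l$, we may assume that $l$ is odd and that all $\iota(a_j)$ and $\iota t_j(b_j)$ lie in $\Z_l^\times$. As $N_0/\Q$ is Galois, $l$ splits completely in $N_0$. In particular it splits completely in $k_1$ and $k_2$, and $l\equiv1\pmod4$.

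Let $w_1$ be a prime of $L_1$ whose restriction to $K_1$ is induced by $\iota$. By Proposition \ref{local}, $\varphi(D_{w_1})=D_{w_2}$ for a prime $w_2$ above $l$. The maps $\iota t_1,\dots,\iota t_r$ are all the embeddings $K_2\to\overline{\Q}_l$, so one of them, say $\iota t_j$, induces $w_2|_{K_2}$. The group $D_{w_i}$ acts trivially on an intermediate field $M$ of $L_i/k_i$ if and only if $M_{w_i}=\Q_l$. Since $(a_j,b_j)\in P$, we obtain
\begin{align*}
\iota(a_j)\in\Q_l^{\times2}
&\iff D_{w_1}\subseteq\Gal\bigl(L_1/K_1(\sqrt{a_j})\bigr)\\
&\iff D_{w_2}\subseteq\Gal\bigl(L_2/K_2(\sqrt{b_j})\bigr)
\iff \iota t_j(b_j)\in\Q_l^{\times2}.
\end{align*}
As $\Z_l^\times/\Z_l^{\times2}$ has order $2$, the quotient $\iota(c_j)$ of these two units is a square. This contradicts the choice of $\iota$.
\end{proof}

\begin{prop}\label{finite}
There is a field isomorphism $\tau:K_1\simeq K_2$ such that
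\begin{equation}\label{compat}
\tau(gx)=\varphi(g)\tau(x)\qquad(g\in G_1,\ x\in K_1).
\end{equation}
\end{prop}

\begin{proof}
Take $N$ and $t$ from Lemma \ref{emb}, and write $\equiv$ for congruence modulo $N^{\times2}$. This relation is preserved by $\Gal(N/\Q)$, and $a\equiv t(b)$ for all $(a,b)\in P$.

Suppose that $\gamma\in\Gal(N/\Q)$ and $g\in G_1$ agree on $K_1$. By \eqref{equiv},
\[
\gamma t(b)\equiv\gamma a=ga\equiv t(\varphi(g)b)\qquad\text{for all }(a,b)\in P.
\]
Every $b\in A_2$ occurs here, so Lemma \ref{rigid} gives
\begin{equation}\label{gt}
\gamma\circ t=t\circ\varphi(g)\quad\text{on }K_2.
\end{equation}
The case $g=1$ shows that $\Gal(N/K_1)$ acts trivially on $t(K_2)$. Conversely, if $\gamma\in\Gal(N/t(K_2))$, then $\gamma a\equiv\gamma t(b)=t(b)\equiv a$ for all $(a,b)\in P$, so $\gamma$ acts trivially on $K_1$ by Lemma \ref{rigid}. Hence $t(K_2)=K_1$.

For every $g\in G_1$, the automorphism $g|_{K_1}$ extends to some $\gamma\in\Gal(N/\Q)$. So \eqref{gt} says that $\tau:=t^{-1}$ satisfies \eqref{compat}.
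\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with existence. For each finite Galois subextension $K_1/k_1$ of $L_1/k_1$, with corresponding field $K_2$, let $I(K_1)$ be the set of isomorphisms $K_1\simeq K_2$ satisfying \eqref{compat}. It is finite, and it is non-empty by Proposition \ref{finite}. If $K_1\subseteq K_1'$, then an element of $I(K_1')$ carries the invariants of $\Gal(L_1/K_1)$ onto the invariants of $\varphi(\Gal(L_1/K_1))$. That is, it maps $K_1$ onto $K_2$, and so it restricts to an element of $I(K_1)$.

A projective limit of non-empty finite sets is non-empty, and the fields $K_i$ exhaust $L_i$. An element of $\varprojlim I(K_1)$ is therefore an isomorphism $\tau:L_1\simeq L_2$ with $\tau g=\varphi(g)\tau$ for all $g\in G_1$. Taking invariants under $G_1$ and $G_2$ gives $\tau(k_1)=k_2$. Thus $\tau$ satisfies \eqref{goal}.

For uniqueness, let $\tau$ and $\tau'$ both satisfy \eqref{goal}. Each of them maps every intermediate field of $L_1/k_1$ onto the corresponding field. With $K_1$, $K_2$ and $A_1$ as in Section 3, it follows that
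\[
K_2\bigl(\sqrt{\tau(a)}\bigr)=\tau\bigl(K_1(\sqrt{a})\bigr)
=\tau'\bigl(K_1(\sqrt{a})\bigr)=K_2\bigl(\sqrt{\tau'(a)}\bigr)
\]
for all $a\in A_1$. Hence $\tau(a)/\tau'(a)\in K_2^{\times2}$, and Lemma \ref{rigid} with $N=K_2$ shows that $\tau=\tau'$ on $K_1$. Since $K_1$ is arbitrary, $\tau=\tau'$. \qed

\section{Remarks}

1.\ \ The proof uses only that $L_i/k_i$ is a Galois extension which contains $\mu_\infty$ and satisfies (L1) and (L2). Theorem \ref{main} therefore holds whenever each $L_i$ is an unramified extension of $\tilde{k}_i$ which is Galois over $k_i$ and has no unramified \emph{quadratic} extension. For example, $L_i$ may be the maximal unramified pro-$2$ extension of $\tilde{k}_i$. This includes the variant in \cite[Section 5]{Oz}, where $L_i$ is required to have no non-trivial unramified abelian extension of any degree.

\medskip

2.\ \ Property (L1) is needed only for Proposition \ref{local}. If we take $L_1=L_2=\overline{\Q}$, then (L2) and Lemma \ref{sq} remain true, and the statement of Proposition \ref{local} is part of Neukirch's local theory \cite{Neu69}. Sections 3 and 4 then deduce from it the classical theorem of Neukirch and Uchida \cite{Uch76} on absolute Galois groups.

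\end{document}
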